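\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{nota}[teo]{Remark}

\newcommand{\Qm}{{Q^+}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}

\title{Integrability or chaos for periodic\\ non-autonomous Lyness recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recurrences $x_{n+2}=(a_n+x_{n+1})/x_n$, where $\{a_n\}$ is a positive sequence of primitive period $k$. Suppose that $5\nmid k$ and $a_1\cdots a_k\ne1$, or that $5\mid k$ and an analogous condition holds. We prove that either there is a rational first integral, or there is a horseshoe in the positive quadrant. An explicit linear recurrence decides between the two possibilities. In particular, chaos occurs for every $k\notin\{1,2,3,6\}$, including $k=5$ and $k=10$. We also show that the dichotomy is false without the hypothesis.
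\end{abstract}

\noindent{\sl Mathematics Subject Classification:} \texttt{37E40, 37J30, 39A20, 39A33}

\noindent{\sl Keywords:} Periodic difference equations, rational first integrals, horseshoes, twist maps, algebraic entropy.

\section{Introduction and main results}

The subject of this paper is the difference equation
\begin{equation}\label{eq}
x_{n+2}=\frac{a_n+x_{n+1}}{x_n},
\end{equation}
with positive initial conditions and positive coefficients of primitive period $k$.

Cima, Gasull and Ma\~nosa \cite{CGM} showed that \eqref{eq} has a rational first integral when $k\in\{1,2,3,6\}$, and that for $5\mid k$ it generically has none. They also gave numerical evidence of chaos for $k\notin\{1,2,3,5,6,10\}$. Cima and Zafar \cite{CZ} computed generic dynamical degrees and proved that $1,2,3,6$ are the only periods for which all the parameter values are rationally integrable. Grammaticos, Ramani and Willox \cite{GRW} have recently studied the confinement of the singularities of \eqref{eq}.

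Degree computations concern the complex dynamics, and do not by themselves imply that any positive solution is complicated. As far as we know, chaos in the positive quadrant had not been proved for any $k$. Here we determine exactly when it occurs, under one hypothesis that cannot be dropped.

\subsection{Notations and definitions}

Write $\Qm=\{x>0,\,y>0\}$, $F_a(x,y)=(y,(a+y)/x)$ and $F=F_{[k]}=F_{a_k}\circ\cdots\circ F_{a_1}$. The map $F$ is birational and restricts to an analytic diffeomorphism of $\Qm$ preserving $\omega=dx\wedge dy/(xy)$.

A {\it first integral} is a non-constant function $V$ with $V\circ F=V$. It is {\it meromorphic on $\Qm$} if it is a quotient of real analytic functions with isolated common zeros. The recurrence is {\it persistent} if each positive solution is bounded away from $0$ and $\infty$. The {\it algebraic entropy} of $F$ is $\lim\frac1n\log\deg F^n$. We call $F$ {\it chaotic} if it has a {\it horseshoe} in $\Qm$, that is, a compact hyperbolic set on which an iterate is conjugate to the shift on two symbols.

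Put $K=\operatorname{lcm}(5,k)$ and, for $j\in\Z/5$,
\[
\phi_j=\prod_{1\le n\le K,\ n\equiv j\ (\mathrm{mod}\ 5)}a_n .
\]
Our hypothesis, which produces a twist at infinity, is
\begin{equation}\tag{T}
\mbox{the five numbers $\phi_j$ are all greater than $1$, or all less than $1$.}
\end{equation}
If $5\nmid k$, every $\phi_j$ equals $a_1\cdots a_k$, and (T) just says that $a_1\cdots a_k\ne1$.

\subsection{Main results}

\noindent{\bf The dichotomy.} The following theorem has no smallness or genericity assumption beyond (T).

\begin{teo}\label{main}
Assume {\rm (T)}. The following statements are equivalent:
\begin{enumerate}[(a)]
\item $F$ has a rational first integral.
\item $F$ has a meromorphic first integral on $\Qm$.
\item $F$ is not chaotic.
\item $F$ has zero algebraic entropy.
\end{enumerate}
If they hold, \eqref{eq} is persistent. If they fail, $F$ has horseshoes outside every compact subset of $\Qm$.
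\end{teo}

\noindent{\bf Deciding between the two cases.} For $n\in\Z$ define
\begin{equation}\label{xieta}
r_1=\cdots=r_5=1,\qquad r_{n+5}=a_{n+4}r_n,\qquad
\xi_n=\frac{a_{n-1}}{a_{n-2}\,r_n},\qquad \eta_n=\frac{a_n}{r_n}.
\end{equation}
For each class modulo $5$ form the list $\ldots,\xi_n,\eta_n,\xi_{n+5},\eta_{n+5},\ldots$ Among the terms of the list that have a given value, read each $\xi$ as an opening bracket and each $\eta$ as a closing one. Set $\pi(n)=m$ if $\eta_n$ closes $\xi_m$, and $\pi(n)=-\infty$ if it closes nothing. Replacing $n$ by $n+K$ divides $\xi_n$ and $\eta_n$ by $\phi_{n-1}$. So under (T) each value occurs finitely often, $\pi(n+K)=\pi(n)+K$, and $\pi$ is found by a finite computation.

\begin{teo}\label{degrees}
Assume {\rm (T)}. Let $c_{-2}=0$, $c_{-1}=1$, $c_0=0$ and, for $n\ge1$,
\begin{equation}\label{rec}
c_n=c_{n-2}+c_{n-3}-\big(c_{\pi(n)-2}+c_{\pi(n)-3}-c_{\pi(n)-5}\big),
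\end{equation}
where the parenthesis is omitted if $\pi(n)<3$. The degree of $x_n$ as a rational function of $(x_1,x_2)$ is $c_{n-2}+c_{n-3}$. Hence $F$ is chaotic if this sequence grows exponentially, and has a rational first integral otherwise.
\end{teo}

Since \eqref{rec} is linear, with periodic coefficients and bounded delays, its growth is governed by a finite matrix. The method of counting degrees through singularity patterns is that of Halburd \cite{Hal}. Constant delays $n-\pi(n)$ correspond to the confinement patterns in \cite{GRW}. In many cases no computation is needed.

\begin{corol}\label{explicit}
\begin{enumerate}[(i)]
\item Suppose that $\max a_n<(\min a_n)^2$, or that $\min a_n>(\max a_n)^2$. Then $F$ is chaotic if and only if $k\notin\{1,2,3,6\}$.
\item Let $k\notin\{1,2,3,6\}$. If {\rm (T)} holds and $a_1,\ldots,a_k$ are multiplicatively independent, then $F$ is chaotic. Among the parameters satisfying {\rm (T)}, the chaotic ones form an open dense set of full measure.
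\item Let $k=5$ and assume {\rm (T)}. If $a_{j-1}a_{j+1}$ is an integer power of $a_j$ for every $j$, then $F$ has a rational first integral. Otherwise $F$ is chaotic.
\end{enumerate}
\end{corol}

Item (i) covers the sequences $2,\ldots,2,3$ explored numerically in \cite{CGM}. It also covers $k=5$ and $k=10$, for which no chaos was reported there. By (iii), the sequences $a,a^2,a^3,a^4,a^5$ with $a\ne1$ are integrable and persistent, so the period $5$ missing from \cite[Table 1]{CGM} does occur, with five distinct parameters. The numerical notion of chaos in \cite{CGM} also includes elliptic islands, about which we prove nothing.

\medskip
\noindent{\bf Necessity of the hypothesis.} For $k=5$, the linear map $(x/2,y/6)$ is of the form $F_{[5]}$, see \eqref{words} below. It has neither a rational first integral nor a horseshoe. It is less obvious that the dichotomy can also fail when $5\nmid k$.

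\begin{teo}\label{sharp}
There is a sequence of primitive period $61$, with $a_1\cdots a_{61}=1$, such that $F$ has no rational first integral and the only orbit of $F$ contained in a compact subset of $\Qm$ is a fixed point.
\end{teo}

We do not classify the parameters that violate (T).

\subsection{Main tools}

Let $G$ be a real birational map that restricts to an analytic diffeomorphism of $\Qm$ preserving $\omega$. We call a fixed point $P\in\Qm$ {\it admissible} if it is an isolated fixed point and $DG(P)$ is either a saddle with positive eigenvalues or a non-trivial Jordan block with eigenvalue $1$. An orbit other than $P$ converges {\it regularly} to $P$ if it converges to $P$ and, in the Jordan case, does so tangentially to the eigenline.

\begin{propo}\label{ushiki}
Let $P^-$ and $P^+$ be admissible. Suppose that uncountably many orbits in $\Qm$ converge regularly to $P^-$ in the past and to $P^+$ in the future. Then $P^+$ lies on an irreducible $G$-invariant algebraic curve.
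\end{propo}

This extends Ushiki's theorem \cite{Us} on saddle connections of entire diffeomorphisms to birational maps and to degenerate fixed points. See \cite{Ol} for a use of Ushiki's theorem to obtain positive entropy for the standard map.

Under (T), let $g=F^{K/k}$ if the $\phi_j$ are less than $1$, and $g=F^{-K/k}$ otherwise.

\begin{propo}\label{alternative}
Assume {\rm (T)}. For each large integer $N$ at least one of the following holds:
\begin{enumerate}[(A)]
\item $g^N$ has a compact invariant set $\Lambda_N\subset\Qm$ of positive topological entropy.
\item Some irreducible $g^N$-invariant algebraic curve contains a periodic point $P_N\in\Qm$ of $g$.
\end{enumerate}
As $N\to\infty$, the set $\Lambda_N$ leaves every compact subset of $\Qm$, and the minimal period of $P_N$ tends to infinity.
\end{propo}

To prove it we reduce the dynamics near infinity to five twist maps, in the spirit of the normal forms for outer billiards in \cite{DoF}. We then use Aubry--Mather theory \cite{Ba}. That a gap in the set of minimal heteroclinic orbits forces positive entropy is a known principle, see \cite{An,Ma,Sc}. We prove the localized version that we need.

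Section~\ref{pr} contains preliminary material and Section~\ref{tools} proves the two propositions. Theorem~\ref{main} is proved in Section~\ref{dich}, Theorem~\ref{degrees} and Corollary~\ref{explicit} in Section~\ref{ri}, and Theorem~\ref{sharp} in Section~\ref{ex}.

\section{Preliminary results}\label{pr}

We regard $x_n$ and $z_n=\log x_n$, $n\in\Z$, as functions of the initial condition. Each pair $(x_j,x_{j+1})$, or $(z_j,z_{j+1})$, is a global chart of $\Qm$, called {\it chart $j$}, and $\omega=dz_j\wedge dz_{j+1}$.

Let $(x,y)=(x_n,x_{n+1})$ and put $P=a_n+y$, $Q=P+a_{n+1}x$, $R=Q+a_{n+2}xy$ and $S=R+a_{n+3}yP$. As in \cite{CGM}, five iterations give
\[
x_{n+5}=xA_n,\quad x_{n+6}=yB_n,\qquad A_n=\frac{S}{PQ},\quad B_n=\frac{a_{n+4}PQ+xS}{QR}.
\]
The functions $A_n$ and $B_n$ are analytic and positive on the closed quadrant, and
\begin{equation}\label{five}
A_n(x,0)=\frac1{a_n},\qquad A_n(0,y)=\frac{1+a_{n+3}y}{a_n+y},\qquad B_n(0,y)=a_{n+4}.
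\end{equation}
The inverse map has the same form, because \eqref{eq} is reversible. Assume (T) and put $p_j=|\log\phi_j|>0$. Composing these maps, we find that in the chart $(u,v)=(z_j,z_{j+1})$
\begin{equation}\label{corner}
g(u,v)=\big(u+p_j+e^v\,\mathsf a(e^u,e^v),\ v-p_{j-1}+e^u\,\mathsf b(e^u,e^v)\big),
\end{equation}
with $\mathsf a$ and $\mathsf b$ analytic on the closed quadrant.

Let $X$ be the smooth toric surface whose fan has rays $(1,0)$, $(0,1)$, $(-1,0)$, $(-1,-1)$, $(0,-1)$. When the coordinates are $(x_n,x_{n+1})$, that is, {\it at time $n$}, we call the corresponding boundary curves $D_n,\ldots,D_{n+4}$, with indices modulo $5$. Their self-intersections are $0,0,-1,-1,-1$, and the divisor of $x_n$ is $D_n-D_{n-2}-D_{n-3}$. By \eqref{five}, the function $-x_{n+1}/r_n$ is a coordinate on $D_n$ that depends only on $n$ modulo $5$.

\begin{lem}\label{elem}
The map $F_{a_n}$, from $X$ at time $n$ to $X$ at time $n+1$, blows up the point $\eta_n$ of $D_n$, contracts the curve $x_{n+1}=-a_n$ to the point $\xi_{n+2}$ of $D_{n+2}$, and is an isomorphism elsewhere. It preserves the labels of the boundary curves.
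\end{lem}

\begin{proof}
Up to a monomial map, $F_a$ is the elementary transformation $(x,y)\mapsto(x/(a+y),y)$ of the ruling $y:X\to\PP^1$. The factor $a+y$ is a unit near $y=0$, and is $y$ times a unit near $y=\infty$. So $F_a$ permutes the five rays, and the five cones, cyclically. On the contracted curve, $x_{n+2}=0$ and $x_{n+3}=-a_{n+1}/a_n$.
\end{proof}

The closure $\Pi$ of $\Qm$ in $X$ is a compact pentagon. Each $F_a$ is a local biholomorphism at the points of $\Pi$, and the origin of chart $j$ is the corner $D_j\cap D_{j+1}$.

We use the following published results.
\begin{itemize}
\item A smooth surface diffeomorphism with a compact invariant set of positive topological entropy has a horseshoe in any neighborhood of that set (Katok \cite{Ka}, \cite[Supplement]{KH}).
\item The topological entropy of a plane birational map, computed on the orbits that avoid indeterminacy points, is at most its algebraic entropy \cite{DS}.
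\item A plane birational map with a rational first integral has zero algebraic entropy \cite{DF}.
\item For a periodic orbit of a composition of twist maps with generating functions $h_i$, the monodromy matrix $M$ and the Hessian $\mathcal H$ of the periodic action satisfy $\det\mathcal H=(\operatorname{tr}M-2)\prod(-\partial_1\partial_2h_i)$ (Hill's formula, \cite{MM}).
\end{itemize}

\section{Proof of the main tools}\label{tools}

\subsection{Connections are algebraic}

We first parametrize the stable set of an admissible point. Invariant curves at degenerate fixed points are studied in \cite{Fo,Hak}. We give a direct construction, because the size of the sector matters.

\begin{lem}\label{curves}
Let $P$ be admissible. The orbits that converge regularly to $P$ lie in the images of at most two holomorphic maps $\gamma:\C\to\PP^2$. They satisfy $G\circ\gamma=\gamma\circ\sigma$, where either
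\begin{enumerate}[(i)]
\item $\sigma(t)=\lambda t$ with $0<\lambda<1$, and $\gamma(0)=P$; or
\item $\sigma(t)=t+1$, and $\gamma(t)\to P$ as $t\to\infty$ with $|\arg t|\le3\pi/4$.
\end{enumerate}
Moreover $\gamma$ is injective on a set that contains a tail of every $\sigma$-orbit.
\end{lem}

\begin{proof}
It suffices to construct $\gamma$ near $0$, or on the far part of the sector, with real values for real $t$. The formula $\gamma=G^{-n}\circ\gamma\circ\sigma^n$ then extends it meromorphically to $\C$, since $G^{-n}$ is regular on $\Qm$. For a saddle, we linearize $G$ on the local stable manifold.

In the Jordan case, let $x$ be an affine function vanishing at $P$ and not constant on the eigenline, and put $y=x\circ G-x$. In these coordinates
\[
G(x,y)=(x+y,\ y+\psi(x,y)),\qquad \psi(x,0)=cx^m+\cdots,\quad c\ne0,\quad m\ge2 .
\]
As $G$ preserves an analytic area form and $\det DG=1+\psi_y-\psi_x$, we have $\psi_y(x,0)=O(x^{m-1})$. Hence
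\begin{equation}\label{psi}
\psi=cx^m+O\big(|x|^{m+1}+|x|^{m-1}|y|+|y|^2\big).
\end{equation}

{\it Step 1: the real orbits.} A regularly convergent orbit has $y_n/x_n\to0$, so $x_n$ eventually has constant sign. We treat $x_n>0$. The other sign is treated by changing $(x,y)$ to $(-x,-y)$, and gives the second curve.

For large $n$ we have $y_{n+1}-y_n=cx_n^m(1+o(1))+O(y_n^2)$. If $c>0$, the condition $y_n\ge0$ would persist, which is incompatible with $x_n\to0$. If $c<0$, the condition $y_n<0$ persists. In both cases $y_n<0$ eventually, and then $\sum_{i\ge n}|y_i|=x_n$. With $c^+=\max(c,0)$ we have
\[
y_i^2-y_{i+1}^2\le2|y_i|\,(2c^+x_i^m+Cy_i^2).
\]
Summing, $Y_n=\sup_{i\ge n}y_i^2$ satisfies $Y_n\le4c^+x_n^{m+1}+2Cx_nY_n$. Therefore $c>0$ and $y_n^2\le8cx_n^{m+1}$ for large $n$.

Put $\nu=(m-1)/2$, $b=\sqrt{c/(\nu+1)}$, $\mu=1+1/\nu$ and $2\kappa=\min(1,1/\nu)$. Define $W$ and $Z$ by $x=(\nu bW)^{-1/\nu}$ and $y=-xZ/(\nu W)$. For bounded complex $Z$ and large $W$ with $|\arg W|\le7\pi/8$, \eqref{psi} shows that $G$ becomes
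\begin{equation}\label{WZ}
W'=W+Z+O(|W|^{-1}),\qquad Z'=Z+\mu\,\frac{Z^2-1}{W}+O(|W|^{-1-2\kappa}).
\end{equation}
Our orbit has $W_n\to+\infty$, and $Z_n$ is positive and bounded.

{\it Step 2: an invariant graph.} Let $\Sigma=\{|\arg(W-R)|<\pi/4\}$, with $R$ large, and write $\zeta=Z-1$. Let $\mathcal K$ be the set of holomorphic functions $q$ on $\Sigma$, real on the real axis, with $|q(W)|\le|W|^{-\kappa}$. It is convex, and compact by Montel's theorem.

If $W\in\Sigma$ and $|\zeta|\le|W|^{-\kappa}$, then $W'\in\Sigma$ and $|W'|>|W|$. On the circle $|\zeta|=|W|^{-\kappa}$, \eqref{WZ} gives $|\zeta'|>|\zeta|>|q(W')|$, and $\zeta'$ winds once around $0$. By Rouch\'e's theorem, the equation $\zeta'=q(W')$ has exactly one solution $\zeta=\tilde q(W)$ in the disc. The map $q\mapsto\tilde q$ is a continuous self-map of $\mathcal K$. By the Schauder--Tychonoff theorem it has a fixed point $q$, whose graph is invariant.

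Cauchy's estimates give $q'(W)=O(W^{-1-\kappa})$ for real $W$. So along our orbit $\delta_n=Z_n-1-q(W_n)$ satisfies
\[
\delta_{n+1}=\delta_n\Big(1+\frac{\mu(Z_n+1)+o(1)}{W_n}\Big).
\]
Since $W_n=O(n)$ and $\delta_n$ is bounded, $\delta_n=0$ for large $n$. Thus the orbit ends in the graph.

{\it Step 3: the parametrization.} On the graph, $W'=W+1+O(|W|^{-\kappa})$. In a smaller sector the derivative of this map is $1+O(|W|^{-1-\kappa})$, so the derivatives of its iterates converge to a function of the form $1+O(|W|^{-\kappa})$. Fix a real orbit $W_n^0$. The Fatou coordinate $t(W)=\lim(W_n-W_n^0)$ therefore exists, is univalent, and satisfies $t(W')=t(W)+1$ and $t(W)\sim W$. Its inverse defines an injective $\gamma(t)$ for large $t$ with $|\arg t|\le\pi/8$.

If $t$ is large and $|\arg t|\le3\pi/4$, take $n=\lceil4|t|\rceil$. Then $t+n$ lies in the small sector, and the segment $[t,t+n]$ stays at distance at least $|t|/2$ from $0$. By \eqref{WZ}, each backward step changes $\zeta$ by $O(|\zeta|/|t|+|t|^{-1-2\kappa})$ and changes $W$ by $-1-\zeta+O(1/|t|)$. By Gronwall's inequality, $G^{-n}(\gamma(t+n))$ is defined and has $\zeta=O(|t|^{-\kappa})$ and $W=t+o(|t|)$. This gives (ii).
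\end{proof}

\begin{proof}[Proof of Proposition~\ref{ushiki}]
Apply Lemma~\ref{curves} to $G$ at $P^+$ and to $G^{-1}$ at $P^-$, changing $t$ to $-t$ in the second case. We obtain maps $\gamma^\pm$ whose images have uncountably many common points, with $G\circ\gamma^\pm=\gamma^\pm\circ\sigma^\pm$. Here $\sigma^+$ is a contraction or $t\mapsto t+1$, and $\sigma^-$ is an expansion or $t\mapsto t+1$.

The germs of irreducible analytic curves in $\PP^2$ form a Hausdorff complex manifold $\mathcal G$ of dimension one, with charts given by local normalizations. Each $\gamma^\pm$ lifts to a holomorphic map $\hat\gamma^\pm:\C\to\mathcal G$.

These lifts are injective. Otherwise, being open maps, they would identify a pair $t_1\ne t_2$ outside the countable set of parameters whose image is an indeterminacy point of some iterate of $G$. Applying a high power of $G^{\pm1}$ would contradict the last assertion of Lemma~\ref{curves}.

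The pairs $(t,t')$ with $\gamma^+(t)=\gamma^-(t')$ accumulate somewhere, and there the two image germs coincide. So both lifts take values in one component $\mathcal S$ of $\mathcal G$. If $\mathcal S$ is compact, its image in $\PP^2$ is an irreducible algebraic curve.

If $\mathcal S$ is not compact, it is $\C$ or $\C^*$ by uniformization. Injective entire functions are affine, so $\mathcal S\simeq\C$ and both lifts are bijective. Then $\gamma^+=\gamma^-\circ A$, where $A$ is affine and $A\sigma^+=\sigma^-A$. Comparing multipliers, both $\sigma^\pm$ are translations, and so is $A$. The two sectors given by Lemma~\ref{curves}(ii) cover a neighborhood of $\infty$, where $\gamma^+$ is therefore bounded in $\C^2$. Hence $\gamma^+$ is rational.

In both cases the Zariski closure of $\gamma^+(\C)$ is an irreducible curve. It is invariant and contains $P^+$.
\end{proof}

\subsection{The twist at infinity}

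\begin{lem}\label{twist}
Assume {\rm (T)}. For each $j\in\Z/5$ there are a region $\mathcal W_j\subset\Qm$, with smooth coordinates $(\tau,I)\in(-3,3)\times(I_0,\infty)$ in which $g(\tau,I)=(\tau-1,I)$, and a smooth function $h_j(s,t)$, defined for $t-s>N_0$, with the following properties.
\begin{enumerate}[(i)]
\item $h_j(s+1,t+1)=h_j(s,t)$ and $\partial_1\partial_2h_j<0$. Both $-\partial_1h_j$ and $\partial_2h_j$ equal $p_{j-1}p_j(t-s)+O(1)$.
\item If $m,m'$ are integers with $|s-m|<3$ and $|t-m'|<3$, then $g^{m'-m}$ maps the point $(s-m,-\partial_1h_j(s,t))$ of $\mathcal W_j$ to the point $(t-m',\partial_2h_j(s,t))$ of $\mathcal W_{j+1}$.
\item As $t-s\to\infty$, the orbit segment joining these points leaves every compact set, and its number of distinct points tends to infinity.
\end{enumerate}
\end{lem}

\begin{proof}
{\it Step 1: coordinates.} Let $1\le j\le5$ and $w=-z_{j-1}/p_{j-1}$. We work where $|w|\le5$ and $x_j$ is small. Errors $O(x_j)$ are understood in the $C^1$ sense in logarithmic coordinates. By \eqref{corner}, $w\circ g=w-1+O(x_j)$. Take a smooth $\chi\ge0$ that is positive exactly on $(-1,1)$, and set
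\[
\tau_j=\frac{\sum_{|m|\le10}\chi(w\circ g^m)\,(w\circ g^m+m)}{\sum_{|m|\le10}\chi(w\circ g^m)} .
\]
Then $\tau_j\circ g=\tau_j-1$ and $\tau_j=w+O(x_j)$.

The curves $\tau_j=\mathrm{const}$ are graphs over $z_j$. Integrating $\omega/d\tau_j$ along them, starting from a $g$-invariant transversal curve, gives a $g$-invariant function $I_j$ with $\omega=d\tau_j\wedge dI_j$. This defines $\mathcal W_j$. Put $(\mathcal W_6,\tau_6,I_6)=(\mathcal W_1,\tau_1,I_1)$. By \eqref{eq} and \eqref{five}, for $1\le j\le6$,
\begin{equation}\label{tau}
\tau_j=-\frac{z_{j-1}}{p_{j-1}}+\mathrm{const}+O(x_j)=\frac{z_{j+1}}{p_{j-1}}+\mathrm{const}+O(x_j),\qquad I_j=-p_{j-1}z_j+O(1).
\end{equation}

{\it Step 2: passing a corner.} In chart $j$, take $P=(u_0,v_0)\in\mathcal W_j$. Thus $v_0$ is bounded, and we suppose that $-u_0$ is large. Write $g^nP=(u_n,v_n)$.

While $u_n$ is below a suitable constant, \eqref{corner} shows that $v_n$ decreases by at least $p_{j-1}/2$ at each step. So $\sum e^{v_n}$ is bounded and $u_n=u_0+np_j+O(1)$. Then $\sum e^{u_n}$ is bounded too, and $v_n=v_0-np_{j-1}+O(1)$. After a bounded number of further steps we reach a point $g^mP\in\mathcal W_{j+1}$. These estimates give (iii).

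Extend $\tau_{j+1}$ and $I_{j+1}$ along the segment by the rules $\tau_{j+1}\circ g=\tau_{j+1}-1$ and $I_{j+1}\circ g=I_{j+1}$, and extend $\tau_j$ and $I_j$ in the same way. By \eqref{tau}, both $I_j$ and $I_{j+1}$ equal $p_{j-1}p_j(\tau_{j+1}-\tau_j)+O(1)$.

We have $\|Dg-\mathrm{Id}\|=O(e^{u_n}+e^{v_n})$, which is summable along the segment. So all partial products of the matrices $Dg$, and their inverses, are uniformly bounded. By \eqref{corner},
\[
dv_{n+1}-dv_n=O(e^{u_n}),\qquad du_{n+1}-du_n=O(e^{v_n}).
\]
Sum the first relation over the first half of the segment, and the second relation over the second half. As $u_0\to-\infty$, we get at the middle point $d\tau_j=dv/p_{j-1}+o(1)$ and $d\tau_{j+1}=-du/p_j+o(1)$. Hence
\[
d\tau_j\wedge d\tau_{j+1}=\frac{1+o(1)}{p_{j-1}p_j}\,\omega ,
\]
so $\partial\tau_{j+1}/\partial I_j>0$ at fixed $\tau_j$. Therefore $(s,t)=(\tau_j,\tau_{j+1})$ are coordinates for $t-s$ large, and $g$ acts on them by subtracting $(1,1)$.

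{\it Step 3: exactness.} Let $\vartheta=z_1\,dz_2$. Since $\Qm$ is simply connected, $g^*\vartheta-\vartheta=dS$ for a function $S$. On $\mathcal W_j$ write $-I_j\,d\tau_j=\vartheta+dU_j$. The left side is invariant, so $S+U_j\circ g-U_j$ is constant. By adding a constant to $I_j$ we make it zero. The function
\[
h_j(P)=U_j(P)-U_{j+1}(g^mP)-\sum_{0\le i<m}S(g^iP)
\]
is then independent of the choice of $m$, is $g$-invariant, and satisfies $dh_j=I_{j+1}\,dt-I_j\,ds$. Extending it by periodicity, we obtain (i) and (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alternative}]
Let $G=g^N$. By Lemma~\ref{twist}, a stationary sequence $(t_i)$ of the formal sum $\sum h_i(t_i,t_{i+1})$ gives an orbit of $g$. For $|s-t|\le4$ define
\[
H(s,t)=\min\Big\{\sum_{i=1}^5h_i(t_i,t_{i+1})\ :\ t_1=s,\ t_6=t+N,\ t_{i+1}-t_i\ge N_0+1\Big\}.
\]
We have $h_i(s,t)=\frac12p_{i-1}p_i(t-s)^2+O(t-s)$. So for large $N$ all the increments of a minimizer exceed a fixed positive multiple of $N$, and the constraints are inactive. By Lemma~\ref{twist}(iii), the last sentence of the proposition will hold for all the orbits constructed below.

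The function $H$ is Lipschitz, with a constant $\Lambda$, and $H(s+1,t+1)=H(s,t)$. Taking the termwise minimum and maximum of two minimizers, and using $\partial_1\partial_2h_i<0$, we get
\begin{equation}\label{sub}
H(s,t)+H(s',t')\le H(s,t')+H(s',t)\qquad(s\le s',\ t\le t').
\end{equation}
Suppose that each term of a sequence $\theta_n\in[-1,1]$ locally minimizes $H(\theta_{n-1},\cdot)+H(\cdot,\theta_{n+1})$. Inserting minimizers then gives a stationary sequence, and so a $G$-orbit $P_n\in\mathcal W_1$ with $\tau(P_n)=\theta_n$.

{\it Step 1: minimal fixed points.} Normalize $\min H(s,s)=0$. The minimizers for $H(s,s)=0$, $s\in[-1,1]$, give a set $\mathcal M$ of fixed points of $G$. The fixed points of a birational map form finitely many points and curves. If $\mathcal M$ meets one of these curves, (B) holds. So we may assume that $\mathcal M$ is finite and consists of isolated fixed points.

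At $P\in\mathcal M$, the Hessian of the periodic action is positive semidefinite and cyclic tridiagonal, with negative off-diagonal entries. Hill's formula gives $\operatorname{tr}DG(P)\ge2$. The kernel of the Hessian corresponds to the vectors fixed by $DG(P)$. By the Perron--Frobenius theorem it is zero or is spanned by a positive vector. Hence $P$ is admissible, and in the Jordan case $d\tau\ne0$ on the eigenline.

{\it Step 2: chains.} Let $\alpha<\beta$ be consecutive zeros of $H(s,s)$ in $[-1,1]$. A {\it chain} is a finite sequence in $[-2,2]$ with at least two terms, and its {\it action} is $\sum H(\theta_n,\theta_{n+1})$. By \eqref{sub}, the order-preserving matching between two finite families of numbers has the least total $H$. This has three consequences, in which $C$ is a constant.
\begin{enumerate}[(1)]
\item A closed chain has action at least $\sum H(\theta_n,\theta_n)\ge0$. Any chain has action at least $\sum H(\theta_n,\theta_n)-C$.
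\item The monotone rearrangement of a chain in $[\alpha,\beta]$ from $\alpha$ to $\beta$, or from $\beta$ to $\alpha$, does not increase the action.
\item If a chain is closed or has its ends in $[\alpha,\beta]$, truncating it to $[\alpha,\beta]$ does not increase the action. Indeed, by \eqref{sub} the actions of $\max(\theta,\alpha)$ and $\min(\theta,\alpha)$ add up to at most that of $\theta$, and the second chain is closed. The same holds for $\beta$.
\end{enumerate}
Let $d(s,t)$ be the infimum of the actions of the chains from $s$ to $t$. It is finite and $\Lambda$-Lipschitz in each variable, it satisfies the triangle inequality, and $d(\alpha,\alpha)=d(\beta,\beta)=0$. For $e,e'\in\{\alpha,\beta\}$ and $s\in(\alpha,\beta)$ put
\[
b_{ee'}(s)=d(e,s)+d(s,e')-d(e,e')\ge0 .
\]
By (1), $b_{\alpha\alpha}$ and $b_{\beta\beta}$ are positive.

{\it Step 3: if $b_{\alpha\beta}$ or $b_{\beta\alpha}$ has uncountably many zeros, then {\rm (B)} holds.} By symmetry, let $b_{\alpha\beta}(s)=0$. By (2) and (3) there are nondecreasing chains from $\alpha$ to $\beta$, with $\theta_0=s$, whose actions tend to $d(\alpha,\beta)$. Extend them by constants and take a limit. We obtain a nondecreasing sequence $(\theta_n)_{n\in\Z}$, each piece of which realizes $d$ between its ends. By (1), $\sum H(\theta_n,\theta_n)<\infty$. So $\theta_n$ tends to $\alpha$ in the past and to $\beta$ in the future.

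The limit points of the corresponding orbit $P_n$ belong to the finite set $\mathcal M$ of fixed points. Hence $P_n$ converges to some $P^\pm\in\mathcal M$ as $n\to\pm\infty$.

The convergence is regular. Indeed, let $DG(P^+)=\mathrm{Id}+E$ with $E\ne0$ nilpotent, and let $v$ be a limit direction of $P_n-P^+$. Since $\tau(P_n)\le\beta$ for all $n$, we have $d\tau(v+iEv)\le0$ for all $i\in\Z$. So $d\tau(Ev)=0$, and thus $Ev=0$. The same argument applies at $P^-$.

Uncountably many values of $s$ give the same pair $P^\pm$, and Proposition~\ref{ushiki} yields (B).

{\it Step 4: otherwise {\rm (A)} holds.} Choose $s\in(\alpha,\beta)$ with $\delta=\min_{e,e'}b_{ee'}(s)>0$. Fix $0<\varepsilon<\min(s-\alpha,\beta-s,\delta/(8\Lambda))$. Fix also monotone chains from $\alpha$ to $\beta$ and from $\beta$ to $\alpha$ whose actions are within $\delta/4$ of the infimum, and let $M$ bound their lengths.

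Let $L$ be large, and let $\sigma_n\in\{\alpha,\beta\}$ be a periodic sequence, constant on the blocks $[iL,(i+1)L)$, with a period that is a multiple of $L$. Minimize the action over one period among the sequences with that period such that $\theta_n\le s$ when $\sigma_n=\alpha$, and $\theta_n\ge s$ when $\sigma_n=\beta$. By (3) there is a minimizer in $[\alpha,\beta]$.

Call $n$ {\it good} if $|\theta_n-\sigma_n|\le\varepsilon$. Consider a run of indices that are not good, inside one block. By (1) its action grows at least linearly with its length, while replacing its interior terms by $\sigma_n$ gives a bounded action. So such runs have length at most some $M'$, independent of $L$ and $\sigma$.

We claim that $\theta_n\ne s$ for all $n$. Suppose that $\theta_n=s$. If $L$ is large compared with $M+M'$, there are good indices $n_1<n<n_2$, at distance more than $M$ from the ends of the blocks, with $n_2-n_1<L$. Put $e=\sigma_{n_1}$ and $e'=\sigma_{n_2}$. The action on $[n_1,n_2]$ is at least
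\[
d(\theta_{n_1},s)+d(s,\theta_{n_2})\ge d(e,e')+\delta-2\Lambda\varepsilon .
\]
If $e=e'$, replace the interior terms by $e$. If $e\ne e'$, replace them by the fixed monotone chain, extended by constants and placed so that it crosses $s$ at the change of block. The constraints still hold, and the new action is at most $d(e,e')+\delta/4+2\Lambda\varepsilon$. This contradicts minimality.

So the constraints are inactive, and each $\sigma$ gives a periodic orbit of $G$. All these orbits lie in one compact set. If two itineraries differ on a block, then at a good index of that block the values of $\tau$ differ by at least $\min(s-\alpha,\beta-s)-\varepsilon$. The closure of the union of the orbits therefore has entropy at least $(\log2)/L$.
\end{proof}

\section{Rational integrability versus chaos}\label{dich}

\begin{lem}\label{boundary}
Assume {\rm (T)}, and suppose that $F$ has a rational first integral. Then \eqref{eq} is persistent. Moreover, in each class modulo $5$, every number occurs as many times among the $\xi_n$ as among the $\eta_n$.
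\end{lem}

\begin{proof}
Let $V$ be the integral and $f=F^{K/k}$. In chart $j$ write $f=(xA,yB)$ and $V=x^\mu w(y)+O(x^{\mu+1})$, with $w\ne0$ rational. By \eqref{five},
\begin{equation}\label{cob}
A(0,y)^\mu\,w(\phi_{j-1}y)=w(y).
\end{equation}
If $\mu=0$, then $w$ is constant. So, subtracting a constant from $V$ and inverting it if necessary, we may assume that $V$ vanishes on $D_1$.

The corners of $\Pi$ are saddles of $f$, and the only periodic germs of analytic curves through them are the axes. Hence $V=x^\mu y^{\mu'}\cdot(\mathrm{unit})$ at the origin of chart $j$, and invariance gives $\mu p_j=\mu'p_{j-1}$. It follows that $V$ vanishes on all five curves $D_j$. Every point of $\partial\Pi$ tends to a corner under $f$. So $V$ is analytic near $\partial\Pi$, and there it vanishes only on $\partial\Pi$. No orbit in $\Qm$ can then accumulate on $\partial\Pi$, which proves persistence.

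Let $1\le j\le5$. By \eqref{five}, $A(0,y)$ is a constant times $\prod(y+\xi_{n+5})/(y+\eta_n)$, where $n=j,j+5,\ldots,j+K-5$. Since $\mu\ne0$, \eqref{cob} shows that $A(0,y)$ has as many zeros as poles on each progression $y_0\phi_{j-1}^{\Z}$. This is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (a)$\Rightarrow$(b) is trivial, and (a)$\Rightarrow$(d)$\Rightarrow$(c) follow from \cite{DF} and \cite{DS}.

The implication (b)$\Rightarrow$(c) is classical, see \cite{Mo}. Take a periodic point of a horseshoe at which the integral is not indeterminate. The integral is constant on its unstable manifold. This manifold contains infinitely many disjoint arcs accumulating on an arc, so it lies in no proper analytic subset.

Now suppose that alternative (B) of Proposition~\ref{alternative} holds for infinitely many $N$. We prove (a) by a Darboux-type argument, as in \cite{Ca}.

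An automorphism of a compact Riemann surface with infinitely many periodic points has finite order. Since the periods of the $P_N$ tend to infinity, each irreducible periodic curve contains only finitely many of them. So $F$ has infinitely many distinct cycles of curves. Let $R_1,R_2,\ldots$ be their reduced polynomial equations.

Choose a curve in $\C^2$, with irreducible equations $E_1,\ldots,E_\ell$, outside which $F$ is an open embedding into $\C^2$. Then $(R_i\circ F)/R_i$ is a constant times a Laurent monomial in $E_1,\ldots,E_\ell$. Hence some non-trivial Laurent monomial $R$ in $R_1,\ldots,R_{\ell+1}$ satisfies $R\circ F=\kappa R$, with $\kappa$ constant. Evaluating at a point $P_N$ that lies on none of these $\ell+1$ cycles, we see that $\kappa$ is a root of unity. So a power of $R$ is a rational first integral, and its real or imaginary part is one with real coefficients.

Consequently, if (a) fails, then (A) holds for all large $N$. Katok's theorem gives horseshoes outside every compact set, and in particular (c)$\Rightarrow$(a). Persistence was proved in Lemma~\ref{boundary}.
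\end{proof}

\section{Degrees and explicit criteria}\label{ri}

\begin{proof}[Proof of Theorem~\ref{degrees}]
Take a very general line in the plane $(x_1,x_2)$, and let $\Gamma_n\subset X$ be its image at time $n$. Let $d_n$ be the degree of $x_n$. Then $d_n=\Gamma_n\cdot D_n$. Put $c_n=\Gamma_{n+1}\cdot D_n$ for $n\ge1$, and $c_n=\Gamma_1\cdot D_n$ for $n=-2,-1,0$. The latter values are $0,1,0$.

Let $Y_n$ be the multiplicity of $\Gamma_n$ at the point $\eta_n$ of $D_n$. For $n\ge3$, let $Z_n$ be the multiplicity of $\Gamma_{n-1}$ at the point $\xi_n$ of $D_n$. By Lemma~\ref{elem}, the intersection number with $D_n$ changes only at these two steps, where it decreases by $Y_n$ and increases by $Z_n$. Using also the divisor of $x_n$, we get
\[
d_n=c_{n-2}+c_{n-3},\qquad c_n=d_n-Y_n,\qquad Z_n=d_n-c_{n-5}.
\]

It remains to find $Y_n$. To each point of $D_j$ other than the corners, attach the sequence $(m_1,m_2,\ldots)$ of multiplicities of the curve at that point and at the successive infinitely near points along $D_j$. At time $1$ these sequences vanish at all the points $\eta_n$, because the line is very general. By Lemma~\ref{elem}, the step from time $n$ to time $n+1$ has only two effects on them. At $\eta_n$ it removes the first term, which is $Y_n$. At $\xi_{n+2}$ it inserts a new first term, which is $Z_{n+2}$.

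So the last term inserted at a point is the first to be removed, and this is the bracket rule. Thus $Y_n=Z_{\pi(n)}$ if $\pi(n)\ge3$, and $Y_n=0$ otherwise, which proves \eqref{rec}.

Finally, $\deg F^m$ lies between $\max(d_{mk+1},d_{mk+2})$ and $d_{mk+1}+d_{mk+2}$. The last assertion now follows from Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
By \eqref{xieta},
\begin{equation}\label{match}
\xi_n=\eta_{n+5m}\iff a_{n-1}\,r_{n+5m}/r_n=a_{n-2}\,a_{n+5m}.
\end{equation}

(i) The numbers $\log a_n$ have the same sign, and $\max|\log a_n|<2\min|\log a_n|$. In particular (T) holds. If $k\mid6$, there is a rational first integral by \cite{CGM}.

Conversely, assume the last conclusion of Lemma~\ref{boundary}. The ratios
\[
\frac{\xi_{n+5}}{\xi_n}=\frac{a_{n-2}}{a_{n-1}a_{n+3}},\qquad \frac{\eta_{n+5}}{\eta_n}=\frac{a_{n+5}}{a_na_{n+4}}
\]
all lie on the same side of $1$. So in the class of $j$ the two sequences are strictly monotone in the same direction and take the same values. Hence $\xi_n=\eta_{n+5m_j}$ for a fixed integer $m_j$.

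Multiplying \eqref{match} over a period gives $(m_j+1)p_{j-1}=p_{j-2}+p_j$. The right side exceeds $p_{j-1}$, so $m_j\ge1$. Summing over $j$ then forces $m_j=1$ for all $j$. Now \eqref{match} reads $a_{n-1}a_{n+4}=a_{n-2}a_{n+5}$. Thus $a_{n+6}/a_n$ is constant, and it equals $1$ by periodicity. So $k\mid6$.

(ii) Each quotient $\xi_n/\eta_{n+5m}$ is a Laurent monomial in $a_1,\ldots,a_k$. If the conclusion of Lemma~\ref{boundary} held for multiplicatively independent parameters, it would hold for $2,\ldots,2,3$ as well. The proof of (i) would then give $k\mid6$. Independent parameters have full measure, and horseshoes persist under perturbation.

(iii) For $k=5$, \eqref{match} reads $a_{n-1}^{m+1}=a_{n-2}a_n$. So the condition is necessary for integrability, by Lemma~\ref{boundary}.

Suppose that it holds, with $m=m_j$ in the class of $j$. By (T), $m_j\ge0$. At each time, blow up the points $\xi_n$ that have already been created by a contraction and have not yet been removed as $\eta_{n+5m_j}$. By Lemma~\ref{elem}, the maps $F_{a_n}$ become isomorphisms, so $F$ becomes an automorphism of a rational surface.

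At time $n$ we have blown up $m_j+1$ points of $D_j$ for $j\equiv n,n+1$, and $m_j$ points for the other $j$. Hence $D_j^2=-(m_j+1)$ for all $j$. The non-zero invariant class $\Delta=\sum p_{j-1}D_j$ therefore satisfies $\Delta\cdot D_j=0$, and so $\Delta^2=0$. By the Hodge index theorem, an isometry of the intersection form that fixes such a class has spectral radius $1$. So the algebraic entropy vanishes, and Theorem~\ref{main} applies.
\end{proof}

\begin{nota}
For $k=6$, the description of the solutions in \cite{CGM} assumes that the first integral given there has only one critical point in $\Qm$. This always holds. In logarithmic coordinates that integral is a proper, strictly convex sum of exponentials.
\end{nota}

\section{A non-integrable case without chaos}\label{ex}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We perturb the $5$-periodic map $F_1$, so that the fifth iterate follows a Hamiltonian flow whose only critical point is a degenerate saddle.

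{\it Step 1: the pentagon.} Let $x_i$, $i\in\Z/5$, be the solution of \eqref{eq} with all $a_n=1$. The dihedral group of the indices acts on $\Pi$ and fixes one point $O$. Put $u_i=x_i/(1+x_i)$ and $p=u_1\cdots u_5$. The sides of $\Pi$ are given by $u_i=0$, and $p\,\omega$ is an area form on all of $\Pi$. So if $\{\,,\}$ is the Poisson bracket of $\omega$, then $\{\,,\}/p$ is a non-degenerate bracket on $\Pi$.

The relations $1-u_i=u_{i+2}u_{i+3}$ give, for the elementary symmetric functions of the $u_i$,
\[
e_1=3+p,\qquad e_3=2e_2-5-3p-p^2,\qquad e_4=e_2-3-p,\qquad e_5=p .
\]
They also give $u_i(u_{i+1}-u_{i-1})=u_{i+2}-u_{i-2}$. The five axes of symmetry have the regular equations $u_{i+1}-u_{i-1}=0$.

Off the axes, $dp\wedge de_2\ne0$. In the interior this holds because the $u_i$ are then distinct, and all the $e_i$ are functions of $(p,e_2)$. On a side it holds because there $(u_i)=(0,u,1,1,1-u)$, up to rotation, and $e_2=3+u(1-u)$.

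{\it Step 2: the Hamiltonian.} Let $H=\sum P(u_i)$, where $P(u)=Au+Bu^2/2+u^3/3$. Newton's identities give $\partial H/\partial e_2=-(1+B+p)$.

One axis is $(u_i)=(1-t^2,\frac1{1+t},t,t,\frac1{1+t})$, $0\le t\le1$, and $O$ corresponds to $t_0=(\sqrt5-1)/2$. On it,
\[
\frac{dH}{dt}=\frac{2(t^2+t-1)E(t)}{(1+t)^4},
\]
where, with $C=1-A+3B$,
\begin{align*}
E(t)={}&-t^7-3t^6+(B-2)t^5+(4+3B)t^4+(7+B+C)t^3\\
&+(4-3B+2C)t^2+(1-B+C)t+1+B .
\end{align*}
Take $B=B_0=3-7/\sqrt5$ and $C=-5t_0$, that is, $A=A_0=(15-17/\sqrt5)/2$. Substitution shows that $E(t_0)=E'(t_0)=E''(t_0)=0$. The coefficients of $E$ have signs $-,-,-,+,+,-,-,+$. By Descartes' rule, $t_0$ is the only root in $[0,\infty)$ and it is exactly triple. Also $\partial H/\partial e_2<0$ on $\Pi$.

In a complex coordinate $z$ at $O$ that is area preserving and linearizes the dihedral group,
\[
H=H(O)+k_1|z|^2+k_2|z|^4+k_3\operatorname{Re}z^5+O(|z|^6).
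\]
At $(A_0,B_0)$ we have $k_1=k_2=0$ and $k_3\ne0$. Moreover $\partial E/\partial C=t(1+t)^2$ and, at fixed $C$, $\partial E/\partial B=(1+t)(t^2+t-1)^2$. So the affine map $(A,B)\mapsto(k_1,k_2)$ is invertible.

{\it Step 3: a Lyapunov function.} Keep $(A,B)=(A_0,B_0)$, and let $L_0=\prod(u_{i+1}-u_{i-1})$. Its leading term at $O$ is a non-zero multiple of $\operatorname{Im}z^5$. So $\{L_0,H\}/p=\kappa|z|^8+O(|z|^9)$, with $\kappa\ne0$. By Step 2, $\{L_0,H\}/p$ does not vanish on the axes away from $O$, and hence has the sign of $\kappa$ there.

The function $L_0\{p,H\}/p$ is invariant under the dihedral group and vanishes only on the axes, so it has constant sign elsewhere. Take $L=\pm L_0e^{Mp}$, with $|M|$ large and suitable signs. Since $\{L,H\}=\pm e^{Mp}(\{L_0,H\}+ML_0\{p,H\})$, compactness gives
\begin{equation}\label{lyap}
\{L,H\}/p>0\ \mbox{ on }\Pi\setminus\{O\},\qquad \{L,H\}/p\ge\kappa'|z|^8\ \mbox{ near }O,\quad\kappa'>0 .
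\end{equation}

{\it Step 4: the map.} Let $D$ be a monic quartic polynomial close to $(1+x)^4$, and define
\[
R(x)=1+\varepsilon\,\frac{x\,(A(1+x)^2+Bx(1+x)+x^2)}{D(x)},\qquad S(x,y)=(x,yR(x)),\qquad G=S\circ F_1 .
\]
We have $R(0)=R(\infty)=1$. So $S$ is the time-one map of a Hamiltonian that is an analytic function of $u_1\in[0,1]$, and $S$ fixes $\partial\Pi$ pointwise. For $D=(1+x)^4$ this Hamiltonian is $\varepsilon P(u_1)+O(\varepsilon^2)$. Since $F_1^5=\mathrm{Id}$, for every smooth function $\ell$ on $\Pi$ the quotient
\begin{equation}\label{quot}
(\ell\circ G^5-\ell)/(\varepsilon p)
\end{equation}
is smooth in the point and in the parameters. At $\varepsilon=0$ and $D=(1+x)^4$ it equals $\{\ell,H\}/p$, with the appropriate sign convention for the bracket.

The map $G$ has an elliptic fixed point $O'$ near $O$, with rotation angle near $2\pi/5$, so there is no resonance of order at most $4$. Consider the deviation of this angle from $2\pi/5$, and the first Birkhoff coefficient. Both vanish at $\varepsilon=0$. Divided by $\varepsilon$, they are smooth in the parameters, and at $\varepsilon=0$, $D=(1+x)^4$ they are non-zero multiples of $k_1$ and $k_2$. By the implicit function theorem we can choose $(A,B)$ near $(A_0,B_0)$, as a function of $(\varepsilon,D)$, so that both vanish. Then $G^5-\mathrm{Id}$ vanishes to order $4$ at $O'$.

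Let $\ell$ be $L$ composed with a diffeomorphism of $\Pi$ that sends $O'$ to $O$, depends smoothly on the parameters, and is the identity when $O'=O$. The quotient \eqref{quot} vanishes to order $8$ at $O'$. By \eqref{lyap} it is positive elsewhere, for $\varepsilon$ small and $D$ close to $(1+x)^4$.

So for $\varepsilon>0$ the function $\ell$ increases strictly along every $G^5$-orbit in $\Qm\setminus\{O'\}$. An orbit contained in a compact subset of $\Qm$ must tend to $O'$ in both directions of time, and so it equals $O'$.

{\it Step 5: there is no rational first integral.} The map $G^5$ fixes each curve $D_j$ pointwise. Since $H$ is not constant on the sides of $\Pi$, for small $\varepsilon>0$ the transverse multiplier at a general point of each side is positive and different from $1$.

Suppose that $V$ is a rational first integral. Then no function $V-\mathrm{const}$ can have a zero or a pole along $D_j$, so $V$ is non-constant on each $D_j$. By Stein factorization, $V$ is a function of a rational function with irreducible general fibers. A general fiber meets all five curves $D_j$, at fixed points of $G^5$. Hence $G^5$ induces on its normalization an automorphism with at least five fixed points, which must have finite order. For the fiber through a general point of a side, this contradicts the value of the multiplier.

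{\it Step 6: $G$ is a composition of Lyness maps.} Choose $D$ with simple negative roots, and then $\varepsilon>0$ so small that $R=\prod_{i=1}^4(x+b_i)/(x+b_i')$ with $b_i,b_i'>0$. We use two identities from \cite{CGM}:
\begin{equation}\label{words}
F_a\circ F_1^4=\Big(x,\ y\,\frac{x+a}{x+1}\Big),\qquad
F_{1/(ac)}\circ F_{1/a}\circ F_c\circ F_{ac}\circ F_a=\Big(\frac xa,\ \frac y{ac}\Big).
\end{equation}
Conjugating the first map, with $a=b_i/b_i'$, by the scaling $(b_i'x,y)$ gives $(x,\,y(x+b_i)/(x+b_i'))$. By the second identity, this is a composition of $15$ maps $F_a$, and the product of their parameters is $b_i/b_i'$.

Hence $G$ is a composition of $61$ such maps, and the product of all the parameters is $R(0)=1$. The primitive period is $61$, because $61$ is prime and constant sequences are integrable.
\end{proof}

\end{document}
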